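# Walsh Brownian Motion and Complexity of the ALPS Algorithm without Immediate Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Annealed Leap-Point Sampler (ALPS) moves between the modes of a target density by cooling it until they are nearly Gaussian. Roberts, Rosenthal and Tawn proved a skew Brownian motion limit for an idealised version, which samples exactly within and between two modes with iid coordinates. We prove a limit theorem for ALPS run with random-walk Metropolis moves and Metropolis-corrected leaps, on any fixed number of smooth, strongly log-concave modes which need not be products. The limit is Walsh Brownian motion, however many moves are made per temperature update. The total variation distance and the relaxation time of the whole chain also converge. The cost is of order $d^2[\log d]^2$ Metropolis steps at best, and we find the optimal constant.

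## 1. Introduction

Markov chain Monte Carlo (MCMC) algorithms built from local moves can take exponentially long to pass between the modes of a target density $\pi$ on $\mathbb R^d$. Simulated tempering [16] addresses this with a ladder of powers $\pi^\beta$, $\beta\le1$. In high dimension, however, taking powers distorts the weights of the modes, and the algorithm may remain exponentially slow [27].

The Annealed Leap-Point Sampler (ALPS) of [24] preserves the weights, as in [26], and uses $\beta\ge1$ instead. At a coldest level $\beta_{\max}$ of order $d$, each mode is close enough to its Laplace approximation for an independence sampler to leap between modes. The complexity of ALPS then depends on the time needed to travel between $\beta=1$ and $\beta=\beta_{\max}$.

Such questions are often studied through scaling limits as $d\to\infty$ [19, 2, 20]. Roberts, Rosenthal and Tawn [21, Theorem 4] showed that the signed, rescaled temperature of a "vanilla" ALPS converges to skew Brownian motion. They deduced that the temperature process converges in $O(d[\log d]^2)$ iterations. Their theorem concerns two modes with iid coordinates, under a Proportionality Condition. It also assumes *immediate mixing*: each iteration draws an exact sample from the current mode, or from the whole mixture when $\beta=\beta_{\max}$. Their Remark 2 leaves open what happens with random-walk Metropolis (RWM) moves, and suggests that the assumption is harmless for Langevin moves.

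In this paper we remove these assumptions. We first extend the vanilla limit to any number of modes, without product form or proportionality (Theorem 1). Our main results (Theorems 2 and 3) then treat chains that do not mix immediately, including RWM with Metropolis-corrected leaps. They give a Walsh Brownian motion limit with explicit speed, over the whole range from boundedly many RWM steps per temperature update to exact sampling.

The resulting complexity differs from the vanilla one. With the best tuning, one relaxation time costs about $0.33\,d^2[\log d]^2$ RWM steps (Corollary 4). No Metropolis algorithm with symmetric proposals improves this order, and Langevin moves at their usual scale need at least order $d^{4/3}[\log d]^2$ steps (Corollary 6). The reason is that each step along the ladder requires the energy to move by a standard deviation. The time for this multiplies the vanilla complexity. This bottleneck for Metropolis algorithms was pointed out in [6].

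Decomposition methods [15] give polynomial upper bounds for tempering without immediate mixing; see [10, 28, 18, 22], and [14] for a reweighted ALPS with unknown weights. Those works do not identify a limit process or sharp constants. The scaling limits in [20, 21, 23, 26] all assume exact resampling within levels. We know of no earlier limit theorem of this kind with RWM moves.

## 2. The ALPS Algorithm

The target is $\pi=\sum_{j=1}^Jw_jg_j$, where $J\ge2$ and the weights $w_j>0$ are fixed. The densities $g_j\propto e^{-U_j}$ on $\mathbb R^d$ are the *modes*. Write $g_j^\beta$ for the normalised $\beta$th power of $g_j$. Given a ladder $1=\beta_0<\dots<\beta_k=\beta_{\max}$, put $\nu_{j,i}=g_j^{\beta_i}$. A state $(j,i,x)$ consists of a mode, a level and a position. The stationary distribution is
$$\Pi(j,i,dx)=\frac{w_j\,\nu_{j,i}(dx)}{k+1}.$$

We divide the state space into *cells*. Each pair $(j,i)$ with $i<k$ is a cell, and the whole of level $k$ is one further cell. A *state-changing kernel* is a $\Pi$-reversible Markov kernel $K$ which never leaves the current cell. Thus the mode can change only at $\beta_{\max}$.

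> **Algorithm 1 (one iteration, $P=KTK$).**
> 1. Apply $K$.
> 2. Apply $T$: propose $i'=i\pm1$ with equal probabilities, and accept with probability $\min\{1,\nu_{j,i'}(x)/\nu_{j,i}(x)\}$. Reject if $i'\notin\{0,\dots,k\}$.
> 3. Apply $K$ again.

The chain therefore alternates $K^2$ and $T$, and splitting $K^2$ makes $P$ reversible. As in [21], iterations occur at the times of a rate-one Poisson process. We call the resulting process $\xi_t$. Its relaxation time $t_{\rm rel}$ is the inverse of the spectral gap of $P$.

In the *vanilla algorithm* of [21], $K$ draws exactly from $\Pi$ conditioned on the current cell.

In the *RWM algorithm*, $K=K_0^n$, where $n=n(d)\ge1$ and $K_0$ is as follows. Let $\mu_j$ be the minimiser of $U_j$, let $\Sigma_j=[\nabla^2U_j(\mu_j)]^{-1}$, and fix $\lambda>0$. At a level $i<k$, $K_0$ is a Metropolis step with proposal $N(x,\lambda^2\Sigma_j/(\beta_id))$. At level $k$, it makes either this step or a *leap*, with probability $1/2$ each. A leap proposes $j'$ with probability $w_{j'}$ and $x'\sim N(\mu_{j'},\Sigma_{j'}/\beta_{\max})$, and applies the Metropolis–Hastings rule. We read $n=\infty$ as the vanilla algorithm.

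**Remark 1.** We keep the following features of the model in [21]. The state carries its mode label, the weights $w_j$ are preserved exactly at all levels, and a single chain is run. The full algorithm of [24] approximates the first two, uses parallel tempering, and adds the QuanTA transformation [25]. Corollary 7 gives bounds for the last two modifications, but we prove no limit theorem for them.

## 3. Assumptions

Limits are taken as $d\to\infty$, and $C$ denotes a positive constant which does not depend on $d$ and may change between uses. Levels $i=i(d)$ are *interior* if $i/k\to u\in(0,1)$. A limit which holds along all interior sequences holds uniformly for $i/k$ in compact subsets of $(0,1)$. Put
$$I_j(\beta)=d^{-1}\operatorname{Var}_{g_j^\beta}(U_j).$$

**Condition A (spacing).** We have $k\to\infty$. The quantities $d(\beta_{i+1}-\beta_i)^2I_j(\beta)$, for $\beta\in[\beta_i,\beta_{i+1}]$, are uniformly bounded. Along interior sequences they converge to $s_j(u)^2$, where $s_j\ge0$ is continuous on $[0,1]$.

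For example, take fixed iid modes and $\beta_{i+1}=\beta_i+\ell(\beta_i)/\sqrt d$, as in [21]. If $\beta_{\max}$ has a finite limit greater than $1$, and the $I_j$ are finite, then Condition A holds for every positive $C^1$ function $\ell$. If $\beta_{\max}\to\infty$, it holds with $s_j=\ell_0/\sqrt{r_j}$ under the Proportionality Condition $I_j=I_0/r_j$ with $\ell=\ell_0I_0^{-1/2}$, provided $\ell$ is Lipschitz. The last proviso supplies the uniformity over levels which is implicit in [21].

**Condition B (cold limit).** For a constant $\ell>0$ we have $\beta_i=(1+\ell/\sqrt d)^i$, with $\beta_{\max}\to\infty$ and $\beta_{\max}\le d^C$. The quantities $\beta^2I_j(\beta)$, $\beta\ge1$, are uniformly bounded, and converge to $1/r_j\in(0,\infty)$ as $\min(d,\beta)\to\infty$.

Condition B implies Condition A with $s_j=\ell/\sqrt{r_j}$, and gives $k\sim\sqrt d\,\log\beta_{\max}/\ell$. Under it, define the standardised energy
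$$Z_{j,i}=\sqrt{r_j/d}\;\beta_i\,\big(U_j-\nu_{j,i}(U_j)\big).$$

**Condition C (energy diffusion).** We have $K=K_0^n$ for a state-changing kernel $K_0$. There is $\kappa=\kappa(d)\to0$, with $\kappa\ge d^{-C}$, such that $K_0^2$ has spectral gap at least $\kappa/C$ on every cell. Along interior sequences, let $X\sim\nu_{j,i}$, let $X'$ be one $K_0$-step from $X$, and put $\delta=Z_{j,i}(X')-Z_{j,i}(X)$. Then, in $L^2$,
$$\frac{\mathbf E[\delta\mid X]}{\kappa}+Z_{j,i}(X)\to0,\qquad \frac{\mathbf E[\delta^2\mid X]}{\kappa}\to2,\qquad \frac{\mathbf E[|\delta|^3\mid X]}{\kappa}\to0. \tag{1}$$

We shall verify Conditions B and C for the following class. Change coordinates in each mode so that $\mu_j=0$ and $\Sigma_j=\mathrm{Id}$. The modes are *regular* if $U_j\in C^3$ and, for some $M\ge1$ independent of $d$,
$$M^{-1}\mathrm{Id}\preceq\nabla^2U_j\preceq M\,\mathrm{Id},\qquad \|\nabla^2U_j(x)-\nabla^2U_j(x')\|_F\le M|x-x'|. \tag{2}$$
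Here $\|\cdot\|_F$ is the Frobenius norm; this smoothness condition is also used in [7]. The class includes the skew-normal example of [21]. It also includes uniformly strongly convex sums of terms with bounded second and third derivatives, when each term involves boundedly many coordinates and each coordinate appears in boundedly many terms.

## 4. Main Results

All proofs are given in Sections 6 and 7. Let $\mathcal S$ be the star formed from $J$ copies of $[0,1]$ by identifying their endpoints $u=1$. Let $m$ be the measure $w_j\,du$ on ray $j$, and map states to $\mathcal S$ by $Y(j,i,x)=(j,i/k)$.

Given continuous positive functions $\sigma_j$ on $[0,1]$, let $W$ be the $m$-reversible Feller diffusion on $\mathcal S$ with Dirichlet form
$$Q(F)=\frac12\sum_jw_j\int_0^1\sigma_j(u)^2F_j'(u)^2\,du,\qquad F\in H^1(\mathcal S).$$
Functions in $H^1(\mathcal S)$ are continuous at the centre; see [9] for diffusions on graphs. Suppose the $\sigma_j$ are constants. Then dividing distances on ray $j$ by $\sigma_j$ turns $W$ into *Walsh Brownian motion* [4], reflected at the ends of the rays, with excursion probabilities proportional to $w_j\sigma_j$. For $J=2$ this is skew Brownian motion.

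A start $\xi_0=(j_0,i_0,X_0)$ is *admissible* if $(j_0,i_0)$ is deterministic, $Y(\xi_0)\to y_0\in\mathcal S$, and the densities of $X_0$ relative to $\nu_{j_0,i_0}$ are uniformly integrable. Bounded relative entropy suffices for the last requirement.

We say that ALPS *converges to $W$ at speed* $\tau=\tau(d)$ if the following hold for every admissible start, with $W_0=y_0$.

1. The process $(Y(\xi_{\tau t}))_{t\ge0}$ converges weakly to $W$ in the Skorokhod topology.
2. For every $t>0$, $\|\mathrm{Law}(\xi_{\tau t})-\Pi\|_{\rm TV}\to\|\mathrm{Law}(W_t)-m\|_{\rm TV}$.
3. The ratio $t_{\rm rel}/\tau$ converges to the relaxation time of $W$.

Properties 2 and 3 concern the whole chain, including its position in $\mathbb R^d$. Below, $\phi$ and $\Phi$ are the standard normal density and distribution function.

**Theorem 1.** *Under Condition A, the vanilla algorithm converges to $W$ at speed $k^2$, with $\sigma_j(u)^2=2\Phi(-s_j(u)/2)$. The initial position $X_0$ may be arbitrary.*

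With two iid modes and the Proportionality Condition, this recovers [21, Theorem 4]. For $J>2$ it proves the extension suggested in [21, Remark 3].

Without immediate mixing we need two further constants. Let $O_t$ be the Ornstein–Uhlenbeck semigroup on $L^2(\phi)$, with generator $\mathcal LF=F''-zF'$, and let $O_\infty F=\int F\phi$. For $s>0$ and $0<c\le\infty$, put $\omega(z)=\min\{\phi(z),\phi(z+s)\}$ and
$$D(s,c)=\inf_{F\in L^2(\phi)}\Big\{\|F\|_\phi^2-\|O_cF\|_\phi^2+\frac12\int\big[1+O_cF(z+s)-O_cF(z)\big]^2\omega(z)\,dz\Big\}, \tag{3}$$
$$\varrho(s)=\int_0^s\frac{dz}{\sum_{q\in\mathbb Z}\phi(z+qs)}.$$
Note that $D(s,\infty)=\Phi(-s/2)$.

**Theorem 2.** *Assume Conditions B and C, and let $n\kappa\to c\in[0,\infty]$.*

*(a) If $c>0$, then ALPS converges to $W$ at speed $k^2$, with $\sigma_j^2=2D(s_j,c)$.*

*(b) If $c=0$, then ALPS converges to $W$ at speed $k^2/(n\kappa)$, with $\sigma_j^2=4/\varrho(s_j)$.*

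Every choice of $n$ falls under (a) or (b) along subsequences. To apply the theorem to RWM, let $\eta\sim N(\lambda^2/2,\lambda^2)$ and define
$$v(\lambda)=\mathbf E\big[\eta^2\min(1,e^{-\eta})\big]=2\lambda^2\Big[\big(1+\tfrac{\lambda^2}4\big)\Phi(-\tfrac\lambda2)-\tfrac\lambda2\,\phi(\tfrac\lambda2)\Big]. \tag{4}$$

**Theorem 3.** *Let the modes be regular, and let $\beta_i=(1+\ell/\sqrt d)^i$ with $d/C\le\beta_{\max}\le d^C$. Then the RWM algorithm satisfies Conditions B and C, with $r_j=2$ and $\kappa=v(\lambda)/d$. Hence Theorem 2 applies with every $s_j=\ell/\sqrt2$, and the limit is a Walsh Brownian motion with excursion probabilities exactly $w_j$. Starting at level $k$ from the Laplace approximation $N(\mu_j,\Sigma_j/\beta_{\max})$ of any mode is admissible.*

## 5. Computational Complexity

The limit in property 2 is continuous in $t$ and decreases strictly from $1$ to $0$. So, from any admissible start, the time to come within $\varepsilon$ of $\Pi$ in total variation is asymptotic to a positive constant times $\tau$. In particular there is no cutoff.

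If every $\sigma_j$ equals $\sigma$, the slowest eigenfunctions of $W$ are multiples of $\cos(\pi u/2)$ on each ray. Property 3 then gives $t_{\rm rel}\sim8\tau/(\pi^2\sigma^2)$. An iteration contains $2n$ steps of $K_0$, so the cost of one relaxation time is $2n\,t_{\rm rel}$.

**Corollary 4.** *In the setting of Theorem 3, let $s=\ell/\sqrt2$ and $nv(\lambda)/d\to c$. If $c=\infty$, then*
$$t_{\rm rel}\sim\frac{4\,d\,[\log\beta_{\max}]^2}{\pi^2\ell^2\,\Phi(-s/2)}.$$
*If $c<\infty$, then*
$$2n\,t_{\rm rel}\sim\frac{2\,\Theta}{\pi^2v(\lambda)}\,d^2[\log\beta_{\max}]^2,\qquad
\Theta=\begin{cases}\varrho(s)/s^2,&c=0,\\ 2c/(s^2D(s,c)),&c>0.\end{cases}$$
*The infimum of $\liminf 2n\,t_{\rm rel}/(d\log\beta_{\max})^2$, over all $\ell$, $\lambda$ and sequences $n$, is $2/(\pi^2\max_\lambda v(\lambda))$.*

The displayed formulas follow by substitution. For the last claim, $c=\infty$ gives an infinite ratio, so it suffices to show that $\inf\Theta=1$. The Cauchy–Schwarz inequality gives $\varrho(s)\ge s^2$, and Riemann sums give $\varrho(s)/s^2\to1$ as $s\to0$. For $0<c<\infty$, minimising (3) over linear $F$ yields
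$$\frac1{D(s,c)}\ \ge\ \frac1{\Phi(-s/2)}+\frac{s^2}{e^{2c}-1}\ \ge\ \frac{s^2}2\coth c\ >\ \frac{s^2}{2c},$$
where we used $\Phi(-s/2)\le2/s^2$. Hence $\Theta>1$. The first inequality also shows that the vanilla speed is attained only when $n/d\to\infty$.

Numerically, $\max v\approx0.608$, so the optimal constant is about $0.33$. The maximum is at $\lambda\approx1.85$, which corresponds to an RWM acceptance rate of about $0.355$ rather than $0.234$. The same scale appears in [11], for the relaxation of the second moment of a Gaussian target. The benefit of frequent temperature updates agrees with the infinite-switch analysis of [17].

We next consider arbitrary state-changing kernels. Let $\gamma$ be the smallest spectral gap of $K^2$ on a cell, and put
$$\alpha_{j,i}=\int\min(\nu_{j,i},\nu_{j,i+1})\,dx,\qquad\alpha=\min_{j,i}\alpha_{j,i}.$$
We normalise $U_j$ to have essential infimum $0$. This is possible under Condition B, as shown in Section 6.4.1.

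**Theorem 5.** *(a) For any densities $\nu_{j,i}$ and any $K$, we have $t_{\rm rel}\le3(k+1)^2/(\alpha\gamma)$.*

*(b) Assume Condition B. Let $U_1/C\le S\le CU_1$, and put $\Upsilon=\max_{i<k}\beta_i^2\langle S,(1-K)S\rangle_{\nu_{1,i}}$. Then*
$$t_{\rm rel}\ge C^{-1}\min\big\{d^2[\log\beta_{\max}]^2/\Upsilon,\ e^{d/C}\big\}.$$

Part (a) is a standard kind of decomposition bound [15, 10], included because we need it below.

**Corollary 6.** *Assume Condition B, and let $K=K_0^n$ with $n$ finite.*

*(a) If below level $k$ the kernel $K_0$ is a Metropolis kernel with any symmetric proposal, then $n\,t_{\rm rel}\ge d^2[\log\beta_{\max}]^2/C$.*

*(b) Suppose the modes are regular, and below level $k$ the kernel $K_0$ is the Metropolis-adjusted Langevin kernel with proposal $N(x-h\Sigma_j\nabla U_j(x),\,2h\Sigma_j/\beta_i)$, where $h\le Cd^{-1/3}$. Then $n\,t_{\rm rel}\ge d^{4/3}[\log\beta_{\max}]^2/C$.*

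Thus Langevin moves do not act as immediate mixing, even though they may relax within a mode in far fewer than $d$ steps.

Finally, the QuanTA temperature move [25] keeps $y=\sqrt{\beta_i}\,\Sigma_j^{-1/2}(x-\mu_j)$ fixed instead of $x$. It is therefore the move $T$ applied to the densities of $y$. Its *parallel version* runs one chain at each level. An iteration applies $K$ to each chain, then any reversible scheme of swaps of the pairs $(j,y)$, and then $K$ again.

**Corollary 7.** *Let the modes be regular, with iid coordinates drawn from fixed univariate densities, the first of which is not Gaussian. Take $k=\lceil\sqrt d\,\rceil$ and $\beta_i^{-1/2}=1-i/(k+1)$. Then the RWM algorithm with QuanTA has $t_{\rm rel}$ of exact order $d\max(1,d/n)$. Its parallel version has $t_{\rm rel}\ge d^2/(Cn)$.*

So, in this model, the $O(d)$ iteration count given for QuanTA in [21, 24] holds for the relaxation time only if each iteration contains at least order $d$ RWM steps.

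## 6. Theorem Proofs

### 6.1 Method of Proof: Dirichlet Forms

We use convergence of Dirichlet forms, in the spirit of [13], rather than of generators. This avoids any detailed analysis of the leap. The variational formula (3) and the maximal inequality (10) below are of Kipnis–Varadhan type [12].

Norms and inner products are in $L^2(\Pi)$, or in $L^2(\nu_{j,i})$ when subscripted. Write $f_{j,i}=f(j,i,\cdot)$, and let $\bar f_{j,i}$ be the mean of $f$ over the cell containing $(j,i)$. Thus $\bar f_{j,k}$ does not depend on $j$, and $Kf$ has the same cell means as $f$. For $i<k$, put
$$e_{j,i}(f)=\langle f,(1-K^2)f\rangle_{j,i},\qquad t_{j,i}(f)=\frac12\int\big[(Kf)_{j,i+1}-(Kf)_{j,i}\big]^2\min(\nu_{j,i},\nu_{j,i+1}).$$
Define $e_*$ in the same way as $e_{j,i}$, on the coldest cell. The Dirichlet form $\mathcal E(f)=\langle f,(1-P)f\rangle$ equals $\langle f,(1-K^2)f\rangle+\langle Kf,(1-T)Kf\rangle$. Therefore
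$$(k+1)\,\mathcal E(f)=e_*(f)+\sum_jw_j\sum_{i<k}\big[e_{j,i}(f)+t_{j,i}(f)\big]. \tag{5}$$
By the definition of $\gamma$,
$$\sum_jw_j\sum_{i\le k}\|f-\bar f_{j,i}\|_{j,i}^2\le\gamma^{-1}\Big[e_*(f)+\sum_jw_j\sum_{i<k}e_{j,i}(f)\Big]. \tag{6}$$
Replacing $f$ by $Kf$ can only decrease the left side.

Write $\bar f_{j,i+1}-\bar f_{j,i}$ as a sum of three differences, passing through $(Kf)_{j,i+1}$ and $(Kf)_{j,i}$. Square, integrate against $\min(\nu_{j,i},\nu_{j,i+1})$, and use (5) and (6). This gives
$$\sum_jw_j\sum_{i<k}(\bar f_{j,i+1}-\bar f_{j,i})^2\le\frac{6(k+1)}{\alpha\gamma}\,\mathcal E(f). \tag{7}$$

The following criterion reduces everything to estimates inside a single mode. Put $\Omega_j(a,b)=\int_a^b2\sigma_j(u)^{-2}du$.

**Proposition 8.** *Suppose that $k\to\infty$, $\alpha\ge1/C$ and $\gamma\tau\ge k^2/C$. Suppose also that for every $j$ and all $0<a<b<1$ the following hold.*

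**(L)** *With $i_1=\lfloor ak\rfloor$ and $i_2=\lfloor bk\rfloor$, uniformly in $f$,*
$$(\bar f_{j,i_2}-\bar f_{j,i_1})^2\le\big(\Omega_j(a,b)+o(1)\big)\,\frac\tau k\sum_{i=i_1}^{i_2}\big[e_{j,i}(f)+t_{j,i}(f)\big].$$

**(U)** *There are functions $h$ with values in $[0,1]$ and $\limsup\tau\mathcal E(h)\le w_j/\Omega_j(a,b)$, which equal $1$ in mode $j$ at levels $i\le ak$, and equal $0$ at levels $i\ge bk$ and in all other modes.*

*Then ALPS converges to $W$ at speed $\tau$.*

### 6.2 Proof of Proposition 8

**Step 1: compactness.** Put $\|f\|_{\mathcal H}^2=\tau\mathcal E(f)+\|f\|^2$ and $\|F\|_{\mathcal H}^2=Q(F)+\int F^2dm$. Let $\hat f$ be the function on $\mathcal S$ which linearly interpolates the values $\bar f_{j,i}$ at the points $(j,i/k)$. By (6), (7) and the one-dimensional Sobolev inequality,
$$\sup|\hat f|^2+\int(\hat f')^2dm\le C\|f\|_{\mathcal H}^2,\qquad\max_{j,i}\|f-\bar f_{j,i}\|_{j,i}^2\le C\|f\|_{\mathcal H}^2/k. \tag{8}$$
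Write $f_d\to F$ if $\|f_d\|_{\mathcal H}$ is bounded and $\hat f_d\to F$ uniformly. By (8), every $\mathcal H$-bounded sequence has a subsequence converging to some $F\in H^1(\mathcal S)$. Moreover, $f_d\to F$ implies
$$\max_{j,i}\|f_d-F(j,i/k)\|_{j,i}\to0. \tag{9}$$

**Step 2: convergence of the forms.** Let $f_d\to F$. Apply (L) and (5) to finitely many disjoint closed intervals $[a_q,b_q]\subset(0,1)$. This gives
$$\liminf\tau\mathcal E(f_d)\ge\sum_{j,q}w_j\frac{(F_j(b_q)-F_j(a_q))^2}{\Omega_j(a_q,b_q)}.$$
The supremum of the right side over such families is $Q(F)$. Hence $\liminf\tau\mathcal E(f_d)\ge Q(F)$.

Conversely, given $F\in H^1(\mathcal S)$ and such a family, take $h_{j,q}$ from (U) and set
$$f_d=F(\text{centre})+\sum_{j,q}\big(F_j(a_q)-F_j(b_q)\big)h_{j,q}.$$
For large $d$, no transition changes two different $h_{j,q}$. They are thus $\mathcal E$-orthogonal, and Cauchy–Schwarz gives $\limsup\tau\mathcal E(f_d)\le Q(F)$. If the intervals are short and cover nearly all of $[0,1]$, then $\sup|f_d-F\circ Y|$ is small, by absolute continuity. A diagonal choice gives a *recovery sequence*, for which $\sup|f_d-F\circ Y|\to0$ and $\tau\mathcal E(f_d)\to Q(F)$.

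Property 3 now follows from the variational formula for the spectral gap. A recovery sequence for the first nonconstant eigenfunction of $W$ gives one inequality. Step 1, (9) and the lower bound above, applied to normalised near-minimisers, give the other.

**Step 3: resolvents.** Let $L_d$ be linear functionals with $|L_df|\le C\|f\|_{\mathcal H}$. Let $L$ be a bounded linear functional on $H^1(\mathcal S)$ such that $L_df_d\to LF$ whenever $f_d\to F$ along a subsequence. Let $r_d$ and $r$ be their Riesz representers in the $\mathcal H$ inner products. These minimise $\mathcal J_d(f)=\|f\|_{\mathcal H}^2-2L_df$ and the analogous $\mathcal J(F)$.

Take a recovery sequence $f_d$ for $r$. If $r_d\to F$ along a subsequence, then Step 2 gives
$$\mathcal J(F)\le\liminf\mathcal J_d(r_d)\le\lim\mathcal J_d(f_d)=\mathcal J(r).$$
Hence $F=r$. It follows that $r_d\to r$, and that $\|r_d-f_d\|_{\mathcal H}^2=\mathcal J_d(f_d)-\mathcal J_d(r_d)\to0$.

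Let $R_d=(1+\tau(1-P))^{-1}$, and let $R$ be the 1-resolvent of $W$. Taking $L_d=\langle h_d,\cdot\rangle$ shows that $R_dh_d\to RG$ whenever $G$ is continuous and $\|h_d-G\circ Y\|\to0$.

**Step 4: total variation.** By truncation, an admissible start is within any prescribed total variation distance of one whose density relative to $\nu_{j_0,i_0}$ is bounded uniformly in $d$. So assume the density is bounded, and let $L_df=\mathbf Ef(\xi_0)$. By (8) and (9), Step 3 applies with $LF=F(y_0)$. Thus $r_d\to r$.

The density of $\xi_{\tau t}$ relative to $\Pi$ is $R_d\psi_t(R_d)r_d$, where $\psi_t(x)=x^{-2}e^{t-t/x}$ extends continuously to $[0,1]$. Likewise, the density of $W_t$ relative to $m$ is $R\psi_t(R)r$.

For a polynomial $\psi$, Step 3 and (9) give $R_d\psi(R_d)r_d\to R\psi(R)r$ by induction. Since $\|R_dh\|_{\mathcal H}\le\|h\|$, uniform approximation and (8) extend this to $\psi_t$. By (9), the densities converge in $L^2$ at every level, including $\beta=1$. This proves property 2.

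**Step 5: paths.** Given $f$ and $\varepsilon>0$, let $\zeta$ be the hitting time of $\{|f|>\varepsilon\}$. The function $\xi\mapsto\mathbf E_\xi e^{-\zeta/\tau}$ minimises the $\mathcal H$ norm among functions equal to $1$ on that set. Comparing it with $\min(|f|/\varepsilon,1)$ and using the bound on $L_d$ gives
$$\mathbf P\Big(\sup_{t\le t_0}|f(\xi_{\tau t})|>\varepsilon\Big)\le Ce^{t_0}\|f\|_{\mathcal H}/\varepsilon. \tag{10}$$

For $G\in C(\mathcal S)$, put $F=RG$ and $F_d=R_d(G\circ Y)$. Then $|F_d|\le\sup|G|$, and
$$F_d(\xi_{\tau t})-\int_0^t(F_d-G\circ Y)(\xi_{\tau t'})\,dt'$$
is a martingale. By Step 3, $F_d$ is within $o(1)$ in $\mathcal H$ norm of a recovery sequence for $F$. So (10) shows that $F_d(\xi_{\tau t})-F(Y(\xi_{\tau t}))\to0$ in probability, uniformly on bounded time intervals.

The pairs $(F,F-G)$ form the whole generator of the Feller process $W$ on the compact space $\mathcal S$. We have approximated each pair by the two terms of a martingale, boundedly and locally uniformly along the path. Together with convergence of the starting point, this implies weak convergence by [8, Chapter 4, Theorem 8.2 and Corollary 8.6]. This proves property 1. ∎

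### 6.3 Proof of Theorem 1

Fix a mode and drop $j$. The second derivative of $\beta\mapsto\log\int e^{-\beta U}$ is $dI(\beta)$. So, with $L=\log(\nu_{i+1}/\nu_i)$ and $0\le t\le1$,
$$\log\nu_i(e^{tL})=-\tfrac12t(1-t)\,d(\beta_{i+1}-\beta_i)^2I(\beta^*)$$
for some $\beta^*\in[\beta_i,\beta_{i+1}]$. Put $B=\nu_i(e^{L/2})=\int\sqrt{\nu_i\nu_{i+1}}$. Cauchy–Schwarz gives $\alpha_i\ge B^2/2\ge1/C$.

Along interior sequences, $B\to e^{-s^2/8}$, where $s=s(u)$. Under the density $\sqrt{\nu_i\nu_{i+1}}/B$, the moment generating function of $L$ converges on $(-1/2,1/2)$ to that of $N(0,s^2)$. Hence
$$\alpha_i=\int e^{-|L|/2}\sqrt{\nu_i\nu_{i+1}}\ \to\ 2\Phi(-s/2).$$

For the vanilla algorithm, $\gamma=1$ and $t_i(f)=\frac12\alpha_i(\bar f_{i+1}-\bar f_i)^2$. Thus (L) follows from Cauchy–Schwarz. For (U), take $h$ constant on cells, with decrements proportional to $1/\alpha_i$ between levels $\lceil ak\rceil$ and $\lfloor bk\rfloor$. Proposition 8 now applies. The law of $X_0$ is irrelevant, since $X_0$ is discarded at the first iteration. ∎

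### 6.4 Proof of Theorem 2

Section 6.3 gives $\alpha\ge1/C$, and Condition C gives $\gamma\ge\min(1,n\kappa)/C$. Hence $\gamma\tau\ge k^2/C$ in both cases. It remains to verify (L) and (U). We again drop $j$, and take limits along interior sequences.

#### 6.4.1 The energy near one level

The derivative of $g^\beta(U)$ in $\beta$ is $-dI(\beta)$, which is integrable at infinity by Condition B. Also $g^\beta(U)$ decreases to $\operatorname{ess\,inf}U$. This infimum is therefore finite, and we take it to be $0$. Then $E_i:=\nu_i(U)\sim d/(r\beta_i)$.

Taylor expansion of $\log\int e^{-\beta U}$ shows that the moment generating function of $Z_i$ under $\nu_i$ converges to that of $N(0,1)$. It also gives
$$\frac{\nu_{i+1}}{\nu_i}=e^{-sZ_i-s^2/2+o(1)},\qquad Z_{i+1}=(1+\ell/\sqrt d)\,Z_i+s+o(1), \tag{11}$$
with deterministic errors. For $|t|\le1/2$ it gives $\log\nu_i(e^{t\beta_i(U-E_i)})\le Cdt^2$. By Chernoff's bound,
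$$\nu_i\big(\beta_iU\notin[d/(2r),\,2d/r]\big)\le2e^{-d/C}. \tag{12}$$

If $F',F'',F'''$ are bounded, then (1) and Taylor's theorem give
$$\big\|\kappa^{-1}(K_0-1)F(Z_i)-(\mathcal LF)(Z_i)\big\|_i\to0. \tag{13}$$
The class $C_c^\infty$ is a core for $\mathcal L$ on $C_0(\mathbb R)$. Convergence of discrete generators on a core implies convergence of the semigroups [8, Chapter 1, Theorem 6.5], here with the maps $F\mapsto F(Z_i)$. So, for $F\in C_0(\mathbb R)$,
$$\big\|K_0^qF(Z_i)-(O_tF)(Z_i)\big\|_i\to0\quad\text{whenever }q\kappa\to t. \tag{14}$$
This also holds for $t=\infty$, by the spectral gap assumption.

#### 6.4.2 Verification of (L)

Take $\theta\in C_c^\infty(\mathbb R)$ with $\int\theta=1$, and put $\chi(z)=[\theta(z)-\theta(z-s)]/\phi(z)$. Define signed measures
$$\theta_i=c_i\,(\theta/\phi)(Z_i)\,\nu_i,$$
where $c_i\to1$ is chosen to give total mass $1$. Let $\chi_i$ be the density of $\theta_i-\theta_{i-1}$ relative to $\nu_i$. It has mean zero, and (11) gives $\sup|\chi_i-\chi(Z_i)|\to0$.

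Summation by parts yields
$$\theta_{i_2-1}\big((Kf)_{i_2}\big)-\theta_{i_1}\big((Kf)_{i_1}\big)=\sum_{i_1\le i<i_2}\theta_i\big((Kf)_{i+1}-(Kf)_i\big)+\sum_{i_1<i<i_2}\langle K\chi_i,f\rangle_i.$$
The left side differs from $\bar f_{i_2}-\bar f_{i_1}$ by at most $C\gamma^{-1/2}(e_{i_1}^{1/2}+e_{i_2}^{1/2})$. On the right, Cauchy–Schwarz and (11) give
$$\theta_i\big((Kf)_{i+1}-(Kf)_i\big)^2\le\Big(2\int\frac{\theta^2}\omega+o(1)\Big)t_i(f),\qquad\langle K\chi_i,f\rangle_i^2\le B_i\,e_i(f),$$
where $B_i=\langle K\chi_i,(1-K^2)^{-1}K\chi_i\rangle_i=\sum_{q\ge1}\|K^q\chi_i\|_i^2$. With $N=i_2-i_1$, another application of Cauchy–Schwarz gives
$$(\bar f_{i_2}-\bar f_{i_1})^2\le\Big[N\Big(2\int\frac{\theta^2}\omega+\max_iB_i+o(1)\Big)+\frac C\gamma\Big]\sum_{i=i_1}^{i_2}(e_i+t_i). \tag{15}$$
The term $C/\gamma$ is $o(\tau/k)$. It remains to choose $\theta$.

*Case $c>0$.* Write $O=O_c$. By (14) and dominated convergence, using the spectral gap, the coefficient of $N$ in (15) converges to
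$$\mathcal R(\theta)=2\int\frac{\theta^2}\omega+\sum_{q\ge1}\|O^q\chi\|_\phi^2.$$
We must show that this can be made arbitrarily close to $1/D$, where $D=D(s,c)$.

The functional in (3) is coercive and continuous on mean-zero functions. It therefore has a minimiser $F$, and $D>0$. Set $A(z)=1+OF(z+s)-OF(z)$ and $\theta=A\omega/(2D)$. The Euler–Lagrange equation reads $(1-O^2)F=D\,O\chi$. Testing it against $F$ gives $D=\frac12\int A\omega$, that is, $\int\theta=1$. Moreover,
$$\mathcal R(\theta)=D^{-2}\Big[\frac12\int A^2\omega+\langle F,(1-O^2)F\rangle_\phi\Big]=\frac1D.$$
Since $\|\chi\|_\phi^2\le4\int\theta^2/\omega$, both $\mathcal R(\theta)$ and $\int\theta$ are continuous on $L^2(dz/\omega)$. Approximating $\theta$ by functions in $C_c^\infty$ proves (L).

*Case $c=0$.* Now the terms $B_i$ dominate. Put $p(z)=\int_{z-s}^z\theta$, so that $\chi=\mathcal LF$ with $F'=p/\phi$. By (14) and dominated convergence,
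$$n\kappa B_i\to\int_0^\infty\|O_t\chi\|_\phi^2\,dt=\frac12\int\frac{p^2}\phi.$$
Every $p\in C_c^\infty$ with $\sum_qp(z+qs)\equiv1$ arises in this way, from $\theta(z)=\sum_{q\ge0}p'(z-qs)$.

Take $p=\phi\zeta/\sum_q(\phi\zeta)(\cdot+qs)$, where the smooth cutoff $\zeta$ increases to $1$. Then
$$\int\frac{p^2}\phi\ \to\ \int\frac{\phi(z)\,dz}{[\sum_q\phi(z+qs)]^2}=\varrho(s).$$
As $2/\sigma^2=\varrho(s)/2$, (15) proves (L).

#### 6.4.3 Verification of (U) when $c>0$

Let $i_1=\lceil ak\rceil$, $i_2=\lfloor bk\rfloor$ and $N=i_2-i_1$. Choose $F\in C_c(\mathbb R)$ which nearly attains (3). For $i_1<i<i_2$ set
$$h_i=1-\frac{i-i_1+F(Z_i)}N,$$
and extend by the constants required in (U).

By (11) and (14), $N^2[e_i(h)+t_i(h)]$ converges to the expression in (3), uniformly over $i_1<i<i_2-1$. The two end terms are $O(N^{-2})$. Truncating $h$ to $[0,1]$ does not increase $\mathcal E(h)$. Thus (5) and a diagonal choice of $F$ give $\limsup k^2\mathcal E(h)\le w_jD/(b-a)$, which is (U).

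#### 6.4.4 Verification of (U) when $c=0$

Here temperature moves are much faster than changes in energy, so we use a test function of $U$ alone. Write $\varrho=\varrho(s)$, and put
$$G(z)=\frac1{\varrho\sum_q\phi(z+qs)},\qquad\Gamma(z)=\int_0^zG.$$
Then $G$ is smooth and $s$-periodic, $\Gamma(qs)=q$ for integer $q$, and $\int G^2\phi=1/\varrho$.

Fix $a<a'<b'<b$, and now let $i_1=\lfloor a'k\rfloor$, $i_2=\lfloor b'k\rfloor$ and $N=i_2-i_1$. Let $\Lambda$ be piecewise linear with $\Lambda(E_i)=i$ for $i_1\le i\le i_2$, and constant outside $[E_{i_2},E_{i_1}]$. Define
$$f=\Gamma\big(s(i_2-\Lambda(U))\big)\in[0,N].$$
Since $E_i-E_{i+1}$ has order $\sqrt d/\beta_i$ and $E_i$ has order $d/\beta_i$, the function $f$ is $C\sqrt d$-Lipschitz in $\log U$.

Consider one stationary $K_0$-step at a level $i\in[ak,bk]$. By (12), outside an event $\mathcal B$ of probability at most $4e^{-d/C}$, both $X$ and $X'$ satisfy $\beta_iU\ge d/(2r)$. Hence
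$$|f(X')-f(X)|\le C|\delta|+N\mathbf 1_{\mathcal B}. \tag{16}$$
Write $e_i^0(f)=\langle f,(1-K_0)f\rangle_i$. The spectral theorem gives
$$e_i(f)\le2n\,e_i^0(f),\qquad\|(1-K)f\|_i^2\le2n\,e_i^0(f). \tag{17}$$
Since $f$ does not depend on the level,
$$t_i(f)\le\|(1-K)f\|_i^2+\|(1-K)f\|_{i+1}^2. \tag{18}$$
By (1) and (16), $e_i^0(f)\le C\kappa$. So $e_i(f)+t_i(f)\le Cn\kappa$ at all these levels, with $C$ independent of $a'$ and $b'$.

We can do better when $i-i_1\to\infty$ and $i_2-i\to\infty$. By (11), the knot $U=E_{i+q}$ lies at $Z_i=-qs+o(1)$, for each fixed $q$. Thus $df/dZ_i-G(Z_i)\to0$ uniformly on bounded sets of values of $Z_i$.

Put $\tilde f=f-\Gamma(Z_i)$. Its increment obeys (16), and is $o(1)|\delta|$ on $\{|Z_i(X)|\le A,\ |\delta|\le1\}$ for each fixed $A$. By (1),
$$\mathbf E[\delta^2;\,|Z_i(X)|>A]\le\kappa\big(4\Phi(-A)+o(1)\big),\qquad\mathbf E[\delta^2;\,|\delta|>1]=o(\kappa).$$
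Letting $A\to\infty$ shows that $e_i^0(\tilde f)=o(\kappa)$.

On the other hand, (13) gives $e_i^0(\Gamma(Z_i))\sim\kappa/\varrho$ and $\|(1-K_0)\Gamma(Z_i)\|_i\le C\kappa$. Using (17) and $n\kappa\to0$,
$$e_i(f)\le(2/\varrho+o(1))\,n\kappa,\qquad\|(1-K)f\|_i\le Cn\kappa+\sqrt{2n\,e_i^0(\tilde f)}=o(\sqrt{n\kappa}).$$
By (18), $t_i(f)=o(n\kappa)$.

Set $h=f/N$ for $ak<i<bk$, and extend by the constants required in (U). We have $f=N$ when $U\ge E_{i_1}$, and $f=0$ when $U\le E_{i_2}$. Since $\beta_{\max}\to\infty$, (12) shows that the two end terms $t_i(h)$ are $O(e^{-d/C})$. They are negligible because $\tau\le d^C$. Summing in (5),
$$\limsup\frac{\tau\mathcal E(h)}{w_j}\le\frac2{\varrho\,(b'-a')}+C\,\frac{(a'-a)+(b-b')}{(b'-a')^2}.$$
Letting $a'\downarrow a$ and $b'\uparrow b$ slowly with $d$ proves (U), and hence Theorem 2. ∎

### 6.5 Proof of Theorem 5

For (a), bound $\operatorname{Var}_\Pi f$ by the mean square distance of $f$ from its mean on the coldest cell. Equation (6) bounds the variation within cells by $\mathcal E(f)/\gamma$. Cauchy–Schwarz along each ray and (7) bound the remainder by $3k(k+1)\mathcal E(f)/(\alpha\gamma)$. Adding these proves (a).

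For (b), the formula for $\mathcal E$ in Section 6.1 and the spectral theorem give
$$\mathcal E(h)\le10\langle h,(1-K)h\rangle+2\langle h,(1-T)h\rangle. \tag{19}$$
Let $F(x)=\min\{1,(3x+2)_+\}$. In mode 1, set $h=1$ for $i\le k/4$, and
$$h=F\big(\log(S/d)/\log\beta_{\max}\big)\qquad\text{for }k/4<i<3k/4.$$
Set $h=0$ everywhere else. Then $\operatorname{Var}_\Pi h\ge1/C$.

At the middle levels, (12) shows that $d/C\le\beta_iS\le Cd$ except with probability $2e^{-d/C}$. On that event the argument of $F$ is $-i/k+o(1)$. Only the two end edges contribute to the $T$ term in (19), which is therefore $O(e^{-d/C})$. The $K$ term is at most $C\Upsilon/(d\log\beta_{\max})^2+Ce^{-d/C}$. This proves (b). ∎

### 6.6 Proof of Corollaries 6 and 7

For Corollary 6, $\Upsilon$ is at most $n$ times its value for $K_0$.

In (a), take $S=U_1$, and let $\eta$ be the proposed change in $\beta_iU_1$. By reversibility, as in [6],
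$$\beta_i^2\langle S,(1-K_0)S\rangle_{1,i}=\mathbf E[\eta^2e^{-\eta};\,\eta>0]\le4e^{-2}.$$

In (b), use the coordinates of (2) and take $S=|x|^2$. Put $y=\sqrt{\beta_i}\,x$ and $V(y)=\beta_iU_1(x)$. With $\zeta$ standard normal, the proposed change in $|y|^2$ is
$$2h(|\zeta|^2-y\cdot\nabla V)+2\sqrt{2h}\,(y-h\nabla V)\cdot\zeta+h^2|\nabla V|^2.$$
Here $\mathbf E[y\cdot\nabla V]=d$, and $\operatorname{Var}(y\cdot\nabla V)\le Cd$ by the Poincaré inequality (Section 7.1). The second moment of this change is thus at most $C(hd+h^4d^2)\le Cd^{2/3}$. Theorem 5(b) now gives both parts of Corollary 6.

For Corollary 7, put $t=\beta^{-1/2}$. In the $y$ coordinates, each coordinate has potential $\bar U_j(ty)/t^2$, where $\bar U_j$ is the univariate potential. We have $|\partial_t(\bar U_j'(ty)/t)|\le My^2/2$. By the log-Sobolev inequality, adjacent levels have relative entropy at most $Cd/k^2\le C$, so $\alpha\ge1/C$. Section 7.2 gives $\gamma\ge\min(1,n/d)/C$. Theorem 5(a) gives the upper bound.

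The test function $i/k$ shows that $t_{\rm rel}\ge d/C$. For the other lower bound, choose $\zeta\in C_c^\infty(\mathbb R)$ with mean $0$ under $N(0,1)$ and mean $1$ under the density proportional to $e^{-\bar U_1}$. Put
$$A(y)=\frac1d\sum_{q=1}^d\zeta(y_q),\qquad h(j,y)=\mathbf 1_{j=1}\min\{1,(4A(y)-2)_+\}.$$
This function is unchanged by QuanTA moves.

The mean of $\zeta$ is continuous in $t\in[0,1]$, with $t=0$ corresponding to $N(0,1)$. By Hoeffding's inequality, $h$ vanishes on the coldest cell except with probability $e^{-d/C}$. Likewise, $h$ has variance at least $1/C$ within each of a positive fraction of the levels.

An RWM proposal changes each $\zeta(y_q)$ independently, with mean and variance $O(1/d)$. It therefore changes $A$ by $O(d^{-2})$ in mean square. By (19), $\mathcal E(h)\le Cn/d^2$, as required.

In the parallel version, use $\sum_ih(j_i,y_i)$. It is unchanged by swaps and has variance at least $k/C$. By (19), its Dirichlet form is at most $Ckn/d^2$. ∎

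## 7. Appendix: Regular Modes and Random-Walk Metropolis

It remains to prove Theorem 3. Fix a mode, use the coordinates of (2), and put
$$V(y)=\beta U(y/\sqrt\beta),\qquad\nu\propto e^{-V},\qquad H=\nabla^2V-\mathrm{Id},\qquad\epsilon=M/\sqrt\beta.$$
Then $H(0)=0$, $\|H\|_{\rm op}\le M$, and $H$ is $\epsilon$-Lipschitz in Frobenius norm. In particular, $\|H(y)\|_F\le\epsilon|y|$ and $|\nabla\Delta V|\le\epsilon\sqrt d$. Below, $o(\cdot)$ refers to $\min(d,\beta)\to\infty$.

### 7.1 Verification of Condition B

We use the Poincaré and log-Sobolev inequalities for strongly log-concave measures [3]:
$$\operatorname{Var}_\nu f\le M\,\nu(|\nabla f|^2),\qquad\mathrm{KL}(q\,\|\,\nu)\le\tfrac M2\,q\big(|\nabla\log(q/\nu)|^2\big).$$
We also use $\int\min(q,\nu)\ge\frac12e^{-\mathrm{KL}(q\|\nu)}$.

Integration by parts gives $\nu(y\cdot\nabla V)=d$, so $\nu(|y|^2)\le Md$. By Gaussian concentration, $|y|/\sqrt d$ and $|\nabla V|/\sqrt d$ have bounded moments of every order. Thus $\operatorname{Var}_\nu V\le Cd$. Furthermore,
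$$\nu(|\nabla V|^2)=\nu(\Delta V)=d+O(\epsilon d),\qquad\operatorname{Var}_\nu(|\nabla V|^2)\le Cd. \tag{20}$$

Integrating by parts again, $\nu(|H\nabla V|^2)=\nu(\operatorname{div}(H^2\nabla V))$. The divergence equals
$$\nabla\Delta V\cdot H\nabla V+\operatorname{tr}(H\,\partial_{\nabla V}H)+\operatorname{tr}(H^2\nabla^2V),$$
where $\partial_{\nabla V}$ is the directional derivative. Each of the first two terms is at most $M\epsilon\sqrt d\,|\nabla V|$, and the third is at most $M\epsilon^2|y|^2$. Hence
$$\nu(|H\nabla V|^2)\le C\epsilon d. \tag{21}$$

Let $\Psi=|\nabla V|^2-\Delta V$, so that $\operatorname{Cov}_\nu(V,\Psi)=\nu(|\nabla V|^2)$. Since $\nabla(\Psi-2V)=2H\nabla V-\nabla\Delta V$, the Poincaré inequality and (21) give $\operatorname{Var}_\nu(\Psi-2V)=o(d)$. Therefore $2\operatorname{Var}_\nu V=d+o(d)$. As $\beta^2I(\beta)=\operatorname{Var}_\nu V/d$, Condition B holds with $r=2$.

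### 7.2 The spectral gaps and the leap

Put $h=\lambda^2/d$. By [1, Theorem 1], RWM with $N(0,h\,\mathrm{Id})$ increments, for a potential with $M^{-1}\mathrm{Id}\preceq\nabla^2V\preceq M\,\mathrm{Id}$, has spectral gap at least
$$1.972\times10^{-4}\,M^{-1}h\,e^{-2Mdh}\ \ge\ \frac1{Cd}.$$
The kernel is positive semidefinite [5], so its square has at least the same gap.

Now let $\beta=\beta_{\max}$ and $q=N(0,\mathrm{Id})$. The Gaussian Poincaré inequality bounds the summed coordinate variances of $\nabla V-y$ under $q$ by $\epsilon^2d$. The heat equation bounds the length of its mean by $\frac12\sup|\nabla\Delta V|\le\epsilon\sqrt d/2$. Hence
$$\mathrm{KL}(q\,\|\,\nu)\le M\epsilon^2d\le C,$$
because $\beta_{\max}\ge d/C$. This proves that the Laplace start is admissible.

Let $q_j$ be the Laplace approximation of mode $j$ at level $k$, and put $m_j=\min(q_j,\nu_{j,k})$. We have just shown that $\int m_j\ge1/C$. The stationary flow of leaps from $(j,x)$ to $(j',x')$ is
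$$w_jw_{j'}\min\{\nu_{j,k}(x)q_{j'}(x'),\ \nu_{j',k}(x')q_j(x)\}\ \ge\ w_jw_{j'}\,m_j(x)\,m_{j'}(x').$$
Write the difference between the means of $f$ in modes $j$ and $j'$ as a sum of three differences, passing through $f(j,x)$ and $f(j',x')$. Square, and integrate against $m_j(x)m_{j'}(x')$.

This bounds the variance of $f$ on the coldest cell by $C$ times the sum of the leap's Dirichlet form and the within-mode variances. So $K_0$ has gap at least $1/(Cd)$ on that cell. Its spectrum lies in $[-1/2,1]$, so the same holds for $K_0^2$.

### 7.3 Verification of (1)

Let $y\sim\nu$ and $\zeta\sim N(0,h\,\mathrm{Id})$ be independent, and write $\mathbf E_\zeta$ for expectation given $y$. The proposed change in $V$ is
$$\eta=V(y+\zeta)-V(y)=\zeta\cdot\nabla V(y)+\tfrac12|\zeta|^2+\tfrac12\zeta^{\top}H(y)\zeta+O(\epsilon|\zeta|^3).$$
We have $\mathbf E|\zeta^\top H\zeta|\le h\sqrt d\,\nu(\|H\|_F)\le C\epsilon$. By (20), the law of $\eta$ given $y$ therefore converges weakly, in probability, to $N(\lambda^2/2,\lambda^2)$.

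All moments of $\eta$ are bounded, since $|\eta|\le|\zeta\cdot\nabla V|+M|\zeta|^2/2$. Now $\delta=\sqrt{2/d}\,\eta$ on acceptance, and $\delta=0$ otherwise. The second and third limits in (1) follow, with $\kappa=v(\lambda)/d$.

The first limit needs more precision than this weak convergence provides. We obtain it by estimating the gradient of the drift. Put $\varphi(t)=t\min(1,e^{-t})$ and
$$b(y)=\mathbf E_\zeta\varphi(\eta)=(K_0-1)V(y).$$
The derivative $\varphi'$ is bounded and Lipschitz, with $\varphi''(t)=(t-2)e^{-t}\mathbf 1_{t>0}$ for $t\ne0$. Differentiating,
$$\nabla b(y)=\mathbf E_\zeta[\varphi'(\eta)]\;\mathbf E_\zeta[\nabla V(y+\zeta)-\nabla V(y)]+\operatorname{Cov}_\zeta\big(\varphi'(\eta),\nabla V(y+\zeta)\big).$$
By the heat equation, the first term has length at most $Ch\epsilon\sqrt d=o(d^{-1/2})$.

Let $\zeta_t=t\zeta+\sqrt{1-t^2}\,\zeta'$, where $\zeta'$ is an independent copy of $\zeta$. The Gaussian covariance identity
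$$\operatorname{Cov}(A(\zeta),B(\zeta))=h\int_0^1\mathbf E[\nabla A(\zeta)\cdot\nabla B(\zeta_t)]\,dt$$
shows that the second term equals
$$h\int_0^1\mathbf E_{\zeta,\zeta'}\big[\varphi''(\eta)\,\nabla^2V(y+\zeta_t)\,\nabla V(y+\zeta)\big]\,dt.$$
By the bounds on $H$,
$$\big|\nabla^2V(y+\zeta_t)\nabla V(y+\zeta)-\nabla V(y)\big|\le M^2|\zeta|+\epsilon|\zeta_t|\,|\nabla V(y)|+|H(y)\nabla V(y)|.$$
This is $o(\sqrt d)$ in $L^2$, by (21). Consequently
$$\nabla b=h\,\mathbf E_\zeta[\varphi''(\eta)]\,\nabla V+o(d^{-1/2})\quad\text{in }L^2(\nu).$$

The function $\varphi''$ is bounded and has a single discontinuity. So $\mathbf E_\zeta\varphi''(\eta)$ converges in probability to its mean under $N(\lambda^2/2,\lambda^2)$. The density $p$ of that law satisfies $e^{-t}p(t)=p(-t)$, so by (4) this mean is
$$\int_{-\infty}^0(-t-2)\,p(t)\,dt=\lambda\phi(\tfrac\lambda2)-\big(2+\tfrac{\lambda^2}2\big)\Phi(-\tfrac\lambda2)=-\frac{v(\lambda)}{\lambda^2}.$$
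Since $|\nabla V|^2/d$ is uniformly integrable, $\|\nabla b+\kappa\nabla V\|_{L^2(\nu)}=o(d^{-1/2})$.

Finally, $\nu(b)=0$ by stationarity, so the Poincaré inequality gives
$$\big\|b+\kappa\,(V-\nu(V))\big\|_{L^2(\nu)}=o(d^{-1/2}).$$
Multiplying by $\kappa^{-1}\sqrt{2/d}$ gives the first limit in (1). This completes the proof of Theorem 3. ∎
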